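\documentclass[10pt,aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Twisted traces: All-loop non-renormalization in non-supersymmetric field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In field theories obtained by a supersymmetry breaking twist, the superpotential is known not to renormalize at one loop. In general this protection is lost at two loops, and quadratic divergences appear. We give an algebraic condition on the twist under which the superpotential needs no counterterm at any loop order. A stronger condition removes every supersymmetry breaking divergence, including that of the vacuum energy. No large $N$ limit is taken. We classify the twists that meet these conditions and construct the smallest non-supersymmetric examples, which have two and three complex scalars, respectively. When the massless limit is itself non-supersymmetric, the method gives protection up to a loop order that can grow linearly with the number of fields, but not faster.
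\end{abstract}

\maketitle

\section{Introduction}

Much of the appeal of supersymmetry (SUSY) rests on its non-renormalization theorem: To all orders in perturbation theory, neither the superpotential nor the vacuum energy needs a counterterm~\cite{IZ,GSR}. As superpartners have not been observed, it is natural to ask how much of this can survive without a conserved supercharge. In this Letter we identify a class of twisted theories in which both statements remain true to all orders.

Guided by the heterotic SO(16)$\times$SO(16) string~\cite{DH,AGMV}, Groot Nibbelink and Parr~\cite{GNP} studied the theories that result from a SUSY parent by combining $\theta\to-\theta$ with an internal $\mathbb Z_2$ symmetry. They found that the superpotential does not renormalize at one loop, but that it is unprotected at two loops and that tadpoles can diverge quadratically. Orbifold field theories do inherit their parents' graphs to all orders, but only in the planar limit~\cite{BJ,Schmaltz}. For finitely many fields, Arkani-Hamed, Cohen and Georgi~\cite{ACG} showed that a twist which is non-local in theory space postpones SUSY breaking divergences to a loop order proportional to the number of sites. At that order the power divergences return.

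To any twist of a renormalizable theory we attach two integers, its depth $p$ and its girth $s$. Both are fixed by the tree-level couplings. Our results are:
\begin{enumerate}
\item[A.)] For $p\ge3$ the superpotential does not renormalize at any loop order, and no soft mass counterterms arise. For $p\ge5$ there is no SUSY breaking counterterm at all.
\item[B.)] The depth is given by an explicit formula. A non-SUSY theory with $n$ complex scalars and interacting matter has $p\le 2n-1$. This value is attained for every $n$.
\item[C.)] A theory whose massless limit is non-SUSY has $p=0$. It is still protected through $L$ loops if $s>2L+2$. The smallest number of fields for which this is possible grows linearly with $L$.
\end{enumerate}
For gauge theories we assume, as one does for the parent itself, a regularization that respects the parent's symmetries. For Wess-Zumino models such a regularization is known.

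\subsection{Letter overview}

We first define $p$ and $s$ and show that they control when a graph of the twisted theory equals the corresponding graph of its parent. Next we compute the depth in general and bound both integers. We then present examples which show that these bounds are sharp, in the case of $s$ up to a constant factor. Finally, we derive the non-renormalization results and check them in a simple model.

\section{Twisting 4D N=1 theories}

The parent is a renormalizable theory with compact gauge algebra $\mathfrak g$, chiral superfields $\Phi=(z,\psi,F)$ in a representation $R$, canonical kinetic terms and superpotential
\begin{equation}
W=t_a\Phi^a+\tfrac12 m_{ab}\Phi^a\Phi^b+\tfrac16\lambda_{abc}\Phi^a\Phi^b\Phi^c~.
\end{equation}
The gauge couplings are absorbed in the generators and structure constants. Let $Z$, with $Z^2=1$, be an internal symmetry that acts unitarily on $R$ and by an orthogonal automorphism on $\mathfrak g$. It need not be a gauge transformation. Following~\cite{GNP}, the twisted theory is the restriction of the parent action to superfields with
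\begin{equation}
\Phi(-\theta)=Z\,\Phi(\theta)~,\qquad V(-\theta)=Z\,V(\theta)~.
\end{equation}
Hence the $Z$-even bosons and the $Z$-odd fermions survive.

The fermionic gauge transformations of~\cite{GNP} allow us to go to the Wess-Zumino gauge. We fix the remaining gauge freedom covariantly and count the ghosts as bosons. The auxiliary fields $F$ and $D$ are kept, so that linear terms never enter one-particle irreducible (1PI) loop graphs. Masses are treated as two-point vertices, with an infrared regulator that is the same for all flavors.

\subsection{Twisted traces}

All internal indices, which we call flavor indices, run over
\begin{equation}
\cH=R\oplus\overline R\oplus\mathfrak g_{\mathbb C}~.
\end{equation}
This is the complexification of a Euclidean space. It therefore carries a complex conjugation, a symmetric bilinear form $(x,y)$ and a Hermitian product. We write $\Pi$ for any of the projectors on the three summands.

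The interactions are built from two real trilinear forms $\tau$ on $\cH$. The first, $\lambda+\bar\lambda$, is totally symmetric. The second collects the generators and structure constants and is totally antisymmetric. For either form and any $v\in\cH$ we define a \emph{cubic letter} $A_v$, and from the masses we define $M$:
\begin{equation}
\begin{split}
(x,A_v\,y)&=\tau(x,y,v)~,\\
(x,M\,y)&=(m+\bar m)(x,y)~.
\end{split}
\end{equation}
These operators obey $A_v^T=\pm A_v$, $A_v^\dagger=\pm A_{\bar v}$ and $ZA_vZ=A_{Zv}$. The operator $M$ is real and symmetric. It commutes with $Z$, exchanges $R$ and $\overline R$, and vanishes on $\mathfrak g_{\mathbb C}$.

A \emph{word} $w$ is a product of cubic letters, $M$'s and $\Pi$'s, and $\tr(Zw)$ is its \emph{twisted trace}. Among all words with $\tr(Zw)\neq0$ we set
\begin{equation}\label{ps}
\begin{split}
p&=\text{smallest number of $M$'s}~,\\
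s&=\text{smallest number of cubic letters}~.
\end{split}
\end{equation}
Both are infinite if all twisted traces vanish.

\subsection{Graphs on twisted superspace}

The flavor tensor of a quartic gauge vertex is a sum of products of two cubic ones, so we split each such vertex by an auxiliary bosonic line. A component graph $G$ of the parent is then a momentum integral times a flavor factor $C(G)$. In the twisted theory the integral and the symmetry factor are the same. The flavor factor $C_{\rm tw}(G)$ has a projector
\begin{equation}\label{proj}
\tfrac12\,(1+\sigma_e Z)
\end{equation}
on each internal line $e$, where $\sigma_e=+1$ for bosons and $-1$ for fermions. This is the component form of the twist compatible delta function of~\cite{GNP}. On the auxiliary lines the projector acts trivially, since they couple to pairs of even fields.

Let $G$ be connected, with $L$ loops, $E$ external legs and $j$ mass insertions. It then has $2L-2+E$ cubic vertices. We claim that for surviving external fields
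\begin{equation}\label{inherit}
\begin{gathered}
C_{\rm tw}(G)=2^{-L}\,C(G)\\
\text{if}\quad j<p\quad\text{or}\quad 2L-2+E<s~.
\end{gathered}
\end{equation}

To prove this, let $G$ have $I$ internal lines and hence $I-L+1$ vertices. Expanding the projectors gives
\begin{equation}\label{sum}
C_{\rm tw}(G)=2^{-I}\sum_{h\in\{0,1\}^I}\Big(\prod_e\sigma_e^{h_e}\Big)\,C(G,h)~,
\end{equation}
where $C(G,h)$ has $Z$ inserted on the lines with $h_e=1$. Each vertex is $Z$ invariant and has an even number of fermions, and each external field has $\sigma Z=1$. The summand is therefore unchanged if we flip $h_e$ at all line ends that meet one vertex. Each orbit of these flips has $2^{I-L}$ elements, and exactly one of them vanishes on a chosen spanning tree. Thus \eqref{sum} equals $2^{-L}$ times the sum over the values of $h$ on the $L$ lines outside the tree.

The term $h=0$ is $C(G)$. In any other term pick a line with $h_e=1$ and close it to a cycle through the tree. This cycle carries exactly one $Z$. Hold the flavor indices fixed on all lines attached to the cycle and sum over those along it. The result is a twisted trace of a word with at most $j$ factors $M$ and at most $2L-2+E$ cubic letters. Under either hypothesis in \eqref{inherit} it vanishes for all values of the fixed indices, so $C(G,h)=0$. For the loop without vertices the claim is just $\tr(Z\Pi)=0$. This proves \eqref{inherit}.

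The factor $2^{-L}$ is a rescaling of $\hbar$. Evaluated on the surviving fields, and expanded in the masses, the 1PI effective actions of the two theories thus satisfy
\begin{equation}\label{Gamma}
\Gamma_{\rm tw}(\hbar)=\Gamma_{\rm parent}(\hbar/2)+O(m^p)
\end{equation}
to all loop orders. Applied to triangle graphs, \eqref{inherit} shows that the anomaly problem noted in~\cite{GNP} is absent for $p\ge1$ or $s>3$: The gauge anomalies cancel if they do so in the parent.

The expansion \eqref{sum} is borrowed from the proofs of planar equivalence~\cite{BJ,Schmaltz}, where the terms with $h\ne0$ are removed by color traces around the faces of the graph. A recent refinement for planar N=2 supergraphs is given in~\cite{lPS}. Here the trace runs along an arbitrary cycle, so planarity plays no role.

\section{Classification of twists}

\subsection{Sectors of the massless theory}

Let $\cH_{\rm free}$ be the common kernel of the cubic letters and $\cH_{\rm int}$ its orthogonal complement. Both are real, i.e.\ closed under conjugation, and are preserved by $Z$ and the $\Pi$'s. Let $\cA$ be the algebra spanned by the words without $M$. We first show that
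\begin{equation}\label{sectors}
\cH_{\rm int}=\bigoplus_\alpha\cH_\alpha~,\qquad
\cA\big|_{\cH_{\rm int}}=\bigoplus_\alpha\End(\cH_\alpha)~.
\end{equation}
The \emph{sectors} $\cH_\alpha$ are mutually orthogonal sets of multiplets with no cubic couplings between them.

The argument is the standard one for the center of a cubic form~\cite{Harrison}. The commutant of $\cA$ on $\cH_{\rm int}$ is closed under transposition and Hermitian conjugation. Any $X$ in it satisfies
\begin{equation}
\tau(x,Xy,v)=(x,XA_vy)=\tau(X^Tx,y,v)~.
\end{equation}
By the (anti)symmetry of $\tau$, an $X$ in any slot can be traded for an $X^T$ in any other. Going once around the three slots yields $\tau(Xx,y,v)=\tau(X^Tx,y,v)$ for both forms, and hence $X=X^T$. Since $XY=(XY)^T=YX$, the commutant is Abelian. It is thus spanned by orthogonal projectors $e_\alpha$, which are symmetric, hence real, and commute with the $\Pi$'s. The double commutant theorem gives \eqref{sectors} with $\cH_\alpha=e_\alpha\cH_{\rm int}$.

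The ideal of $\cA$ generated by the cubic letters vanishes on $\cH_{\rm free}$ and is non-zero on each sector. Therefore $\End(\cH_\alpha)$, extended by zero, is contained in $\cA$. Finally, $Z$ normalizes $\cA$ and so maps each sector $\alpha$ to a \emph{mirror} sector $Z\alpha$.

\subsection{The depth as a distance}

Let $\dist(\alpha,\beta)$ be the smallest number of $M$'s in a word with $e_\beta\,w\,e_\alpha\neq0$. Since arbitrary matrices can be inserted within each sector, this is a shortest path distance on the finite set of sectors. A step from $\alpha$ to $\beta$ costs the smallest $j$ with $e_\beta M^je_\alpha\neq0$. The depth is then
\begin{equation}\label{depth}
\begin{gathered}
p=\min(\delta,\nu)~,\qquad
\delta=\min_\alpha\,\dist(\alpha,Z\alpha)~,\\
\nu=\min\big\{\,j\ge0:\ \tr(Z\,\Pi M^j)\neq0\ \text{for some }\Pi\,\big\}~.
\end{gathered}
\end{equation}

Indeed, a word without cubic letters is a sum of terms $\Pi M^j$, which accounts for $\nu$. Any other word can be rotated under the twisted trace until it ends on a cubic letter. Its twisted trace is then a sum of terms $\tr(Zwx)$ with $x\in\End(\cH_\alpha)$. Conversely, every such $x$ is a combination of words without $M$. Now $\tr(Zwx)$ is non-zero for some $x$ precisely when $e_\alpha Zwe_\alpha=Z\,e_{Z\alpha}we_\alpha\neq0$. This accounts for $\delta$.

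The traces that define $\nu$ vanish for odd $j$. For $j=0$ they compare the numbers of even and odd multiplets. For $j=2k>0$ they are the mass supertraces
\begin{equation}\label{str}
\tr(m_+^\dagger m_+)^k-\tr(m_-^\dagger m_-)^k~,
\end{equation}
where $m_\pm$ are the restrictions of $m$ to the even and odd parts of $R$.

\emph{A twisted theory with $p=\infty$ has a SUSY action.} To see this, let $\cK_\alpha$ be the span of $w\cH_\alpha$ over all words. It is a set of multiplets that is coupled to no others, by either masses or interactions. Two such spaces coincide if $\dist(\alpha,\beta)$ is finite and are orthogonal otherwise. For $\delta=\infty$ they are exchanged in pairs by $Z$. The parent then consists of two decoupled copies of one SUSY theory and a free remainder. On the two copies the twist sets the bosons equal and the fermions opposite, which leaves twice the action of one copy. The copies drop out of all twisted traces. Hence $\nu=\infty$ says that the bosons and fermions of the free remainder match in number and in masses, so they form multiplets as well.

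Setting $M=0$ in this argument shows that \emph{for $p\ge1$ the massless limit is SUSY}. The massless parent then consists of two copies, because the free fields can be paired up too. As $M$ commutes with the gauge generators, it maps the charged fields of a sector into the same sector. Only singlet masses can thus connect the copies, and they enter with opposite signs for the surviving bosons and fermions. So every twisted theory with $p\ge1$ is a SUSY theory with modified singlet fermion masses. These are non-standard SUSY breaking terms~\cite{JJ}, which in the presence of singlets generically cause quadratic divergences~\cite{GG}.

\subsection{Bounds on depth and girth}

Suppose that $1\le p<\infty$. Then $\dim R=2n$, where $n$ is the number of surviving complex scalars, and
\begin{equation}\label{pbound}
p\le
\begin{cases}
2n-1&\text{if a chiral multiplet interacts}~,\\
2n&\text{otherwise}~.
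\end{cases}
\end{equation}

For finite $\delta$, take $\alpha$ with $\dist(\alpha,Z\alpha)=\delta$. Let $K_j$ be the span of $w\cH_\alpha$ over the words with at most $j$ factors $M$. These spaces are real and $\cA$ invariant, and $K_{j+1}=\cA\,(K_j+MK_j)$. If $K_{j+1}\cap R=K_j\cap R$, then $MK_j\subset K_j$ and the sequence is constant from $j$ on. Since $K_\delta\neq K_{\delta-1}$, the dimension of $K_j\cap R$ increases at each of the first $\delta$ steps. It is non-zero for $j=0$, as otherwise $MK_0=0$. Hence $\delta+1\le2n$.

For $\delta=\infty$, only the free remainder contributes to \eqref{str}. Let it contain $n'$ even and $n'$ odd chiral multiplets. By Newton's identities, \eqref{str} vanishes for all $k$ once it does for $k\le n'$. Hence $p=\nu\le2n'$, with $n'<n$ if a chiral multiplet interacts. This proves \eqref{pbound}.

To bound the girth we need a fact about matrix algebras. If a set of $k\times k$ matrices generates the full matrix algebra, then the products of at most $\ell(k)$ of them span it. Shitov~\cite{Shitov} proved this with $\ell(k)=2k\log_2k+4k$, and a recent preprint~\cite{VGSA} proves it with $\ell(k)=3k/\sqrt2-2$. With either choice, \emph{a twisted theory with a non-SUSY massless limit has}
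\begin{equation}\label{sbound}
p=0~,\qquad s\le\ell(\dim\cH)+1~.
\end{equation}
We have already seen that $p=0$. If $\nu=0$, then $s=0$. Otherwise $\delta=0$, so some sector $\alpha$ is its own mirror. Choose $v\in\cH_\alpha$ with $A_v\neq0$. This letter is supported on $\cH_\alpha$, and $x\mapsto\tr(ZA_vx)$ is a non-zero linear function on $\End(\cH_\alpha)$. By \eqref{sectors} it cannot vanish on all words without $M$ of length at most $\ell(\dim\cH_\alpha)$, which gives \eqref{sbound}.

\section{Examples of twisted theories}

\subsection{Mirror chains}

Take chiral superfields $\Phi_i$ and $\Phi'_i$, $i=1,\dots,n$, which are exchanged by $Z$, and
\begin{equation}\label{chain}
\begin{split}
W&=W_0(\Phi)+W_0(\Phi')+c\,\Phi_n\Phi'_n~,\\
W_0&=\tfrac{\sqrt2}{6}\lambda\,\Phi_1^3+\tfrac12a\,\Phi_1^2+\sum_{i=1}^{n-1}b_i\,\Phi_i\Phi_{i+1}~,
\end{split}
\end{equation}
with real non-zero parameters. The surviving bosons belong to $(\Phi+\Phi')/\sqrt2$ and the surviving fermions to $(\Phi-\Phi')/\sqrt2$. After eliminating $F$, the twisted Lagrangian reads
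\begin{equation}\label{Lchain}
\begin{split}
\mathcal L={}&\mathcal L_{\rm kin}-\sum_i\big|(m_+z)_i+\tfrac12\lambda\,\delta_{i1}z_1^2\big|^2\\
&-\tfrac12\big(\psi^Tm_-\psi+\lambda\,z_1\psi_1\psi_1+\text{h.c.}\big)~.
\end{split}
\end{equation}
The two mass matrices differ only in one sign. For example, for $n=3$
\begin{equation}
m_\pm=\begin{pmatrix}a&b_1&0\\ b_1&0&b_2\\ 0&b_2&\pm c\end{pmatrix}.
\end{equation}

There are two sectors, spanned by $\Phi_1$ and by $\Phi_1'$ with their conjugates. They are separated by $2n-1$ mass links, so $\delta=2n-1$. A walk along these links from a site to its mirror has odd length and does not contribute to $\nu$. A walk that uses any other mass term must visit $\Phi_1$ or $\Phi_1'$ and therefore has at least $2n-1$ steps. Thus
\begin{equation}
p=2n-1~,
\end{equation}
which saturates \eqref{pbound}.

To compare the spectra in a constant background, replace $a$ in $m_\pm$ by $\tilde a=a+\lambda z_1$. The difference \eqref{str} is twice a sum over the closed walks of length $2k$ on the $n$ sites that use the entry $c$ an odd number of times. As their length is even, they also use the first diagonal entry an odd number of times. They therefore cross the chain twice, which requires $k\ge n$. For $k=n$ there is a single such walk. It has $2n$ starting points, of which half give $\tilde a$ and half its conjugate. Newton's identities then imply, for all $q^2$,
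\begin{multline}\label{dets}
\det(q^2+m_+^\dagger m_+)-\det(q^2+m_-^\dagger m_-)\\
=4\,(-1)^{n-1}\,c\;{\rm Re}\,\tilde a\,\prod_{i=1}^{n-1}b_i^2~.
\end{multline}
In the vacuum $z=0$ the two polynomials differ by a non-zero constant, so no boson is degenerate with any fermion. For generic parameters there is also no massless fermion that could serve as a goldstino. SUSY is thus broken explicitly.

The idea of separating the sources of SUSY breaking in theory space is taken from~\cite{ACG}, and the two ends of the chain resemble the boundaries in~\cite{FH}. The links in~\cite{ACG} are dimensionless couplings, so they delay the divergences without softening them. In \eqref{chain} each link lowers the degree of divergence.

\subsection{Gauge theories}

The cubic term in $W_0$ can be replaced by any anomaly-free SUSY gauge theory in which $\Phi_1$ is a singlet with a cubic coupling. The next-to-minimal SUSY standard model is an example. The parent then has two copies of the gauge group, which are exchanged by $Z$, and the twisted theory retains the diagonal one. The counting of walks is unchanged, so again $p=2n-1$. One additional singlet thus gives $p=3$, and two give $p=5$.

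\subsection{Massless rings}

A Wess-Zumino analog of the circular model of~\cite{ACG} is
\begin{equation}\label{ring}
W=\lambda\sum_{i\in\mathbb Z_{2r}}X_i\,\Phi_i\,\Phi_{i+1}~,\qquad Z:\ i\to i+r~,
\end{equation}
with $r$ even. Put $\Phi_i$ at position $i$ and $X_i$ at $i+\frac12$ on a circle. A cubic letter moves a field by at most one unit, so a non-zero twisted trace needs at least $r$ of them. The word $A_{X_1}A_{\bar X_2}\cdots A_{\bar X_r}$ has twisted trace $|\lambda|^r$. Hence
\begin{equation}\label{sring}
p=0~,\qquad s=r=\tfrac18\dim\cH~.
\end{equation}
The potential vanishes at $X_i=x$, $\Phi_i=0$. There the scalars of $\Phi$ have masses $|2\lambda x\cos(2k\pi/r)|$, while its fermions have masses $|2\lambda x\cos((2k+1)\pi/r)|$. The heaviest scalar has no partner, so this massless theory is non-SUSY.

\section{Quantum corrections}

We use a regularization that treats all flavors alike, together with a mass-independent subtraction scheme. Two standard facts about such schemes are needed~\cite{Weinberg,Collins,CK}. First, counterterms are polynomials in the masses, so they may be computed with the masses as vertices. Second, the overall counterterm of a 1PI graph is its flavor factor times a polynomial in the momenta that depends only on its momentum integral. The equality \eqref{inherit} therefore holds for counterterms as well, after all subdivergences have been subtracted.

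\subsection{All-loop non-renormalization of the superpotential}

Assign dimension two to $F$ and $D$. By power counting, a graph with $j$ mass insertions contributes to a counterterm of operator dimension $\Delta$ only if $j\le4-\Delta$. This inequality covers power divergences too. Combining it with \eqref{inherit}, we obtain our main result:

\emph{To all loop orders, every counterterm of the twisted theory with dimension $\Delta>4-p$ equals that of the parent at $\hbar/2$, restricted to the surviving fields.}

The only counterterms with $\Delta<2$ are a $z$-tadpole and a constant. The possible differences from the parent are therefore:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
\textbf{Depth} & \textbf{Possible new counterterms}\\ \hline\hline
$p=3$ & $z$-tadpole, vacuum energy\\
$p=4$ & vacuum energy\\
$p\ge5$ & none\\ \hline
\end{tabular}
\end{center}

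So far we have not used any quantum property of the parent. In a scheme that respects its symmetries, the parent needs only wave function and gauge coupling renormalization, apart from a possible Fayet-Iliopoulos term~\cite{IZ,GSR}. For Wess-Zumino models the higher derivative regularization of~\cite{IZ} is such a scheme. For gauge theories we make the customary assumption that dimensional reduction~\cite{Siegel} is one.

All components of the superpotential, namely $F$, $Fz$, $\psi\psi$, $Fzz$ and $z\psi\psi$, have $\Delta\ge2$. For $p\ge3$ their coefficients therefore derive from a single $Z$ invariant superpotential at all scales, which runs as
\begin{equation}\label{RG}
\mu\frac{dW}{d\mu}=\gamma^a{}_b\,\Phi^b\,\frac{\partial W}{\partial\Phi^a}~.
\end{equation}
Here $\gamma$ is the anomalous dimension matrix of the parent at $\hbar/2$. No counterterms for soft scalar masses, gaugino masses or trilinear couplings are needed. For $p\ge5$ the $z$-tadpole and the vacuum energy are finite functions of the renormalized parameters as well. These statements concern divergences: The finite SUSY breaking corrections allowed by \eqref{Gamma} remain, and for $p\ge5$ they are all calculable.

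By \eqref{pbound}, a non-SUSY theory needs at least two complex scalars to reach $p\ge3$ and three to reach $p\ge5$. The chains with $n=2$ and $n=3$ are therefore minimal. The interacting model of~\cite{GNP}, with one even and one odd superfield, has $p\le1$ unless it is SUSY. It is thus too small to show this protection.

All-order statements are familiar for spontaneously broken SUSY and for special soft terms in finite theories~\cite{JJP}. Other ways to reduce the cutoff sensitivity include supersoft terms~\cite{FNW,CCKMT} and a deconstruction of Scherk-Schwarz breaking that uses only soft terms~\cite{CL}. Our criterion requires neither a goldstino nor a finite parent, and it extends to the vacuum energy.

\subsection{Tadpole and vacuum energy of the chain}

For the chain \eqref{Lchain} with $n\ge2$, \eqref{RG} becomes
\begin{equation}
\mu\frac{d\lambda}{d\mu}=3\gamma\lambda~,\quad
\mu\frac{da}{d\mu}=2\gamma a~,\quad
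\mu\frac{db_1}{d\mu}=\gamma b_1~,
\end{equation}
while $c$ and the other $b_i$ do not run. Here $\gamma$ is the anomalous dimension of the ordinary Wess-Zumino model with $W=\lambda\Phi^3/6$. For $n\ge3$ this is the complete renormalization to all orders.

The power $m^{2n-1}$ can be checked without reference to the parent. Compare the 1PI loop graphs of the chain with those of the SUSY model in which $m_-$ is replaced by $m_+$. Their external legs all sit on the first site. The difference vanishes for $c=0$. It also vanishes if some $b_i=0$, since the detached fields are then free and the sign of $c$ can be absorbed by rephasing their fermions. Moreover, it is even in each $b_i$, as one sees by reversing the sign of all fields beyond site $i$. It is therefore divisible by $c\prod_ib_i^2$ at every loop order.

The exceptions in the table do occur. At $F=0$ the one-loop potential is
\begin{equation}
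V_1=\int\!\frac{d^4q}{(2\pi)^4}\,
\ln\frac{\det(q^2+m_+^\dagger m_+)}{\det(q^2+m_-^\dagger m_-)}~.
\end{equation}
By \eqref{dets} the integrand falls off as $c\,{\rm Re}(a+\lambda z_1)\prod_ib_i^2/q^{2n}$, up to a numerical factor. For $n=1$ we recover the quadratically divergent tadpole of~\cite{GNP}. For $n=2$ the tadpole and the vacuum energy diverge logarithmically. For $n\ge3$ both are finite, and $V_1$ is non-zero.

\subsection{Twists with hard SUSY breaking}

When the massless limit is non-SUSY we use the second condition in \eqref{inherit}. Divergent 1PI graphs have $E\le4$. Hence \emph{for $s>2L+2$ all counterterms through $L$ loops are those of the parent at $\hbar/2$}.

Let $N_L$ be the smallest value of $\dim\cH$ for which a theory with a non-SUSY massless limit has $s>2L+2$. The ring \eqref{ring} with $r=2L+4$ gives an upper bound, and \eqref{sbound} with the estimate of~\cite{VGSA} gives a lower one:
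\begin{equation}
\tfrac{2\sqrt2}{3}\,(L+2)\ \le\ N_L\ \le\ 16\,(L+2)~.
\end{equation}
If one relies only on~\cite{Shitov}, the lower bound is weaker by a factor of order $\log L$. The linear growth found in the examples of~\cite{ACG} is therefore the best that this criterion can give for any gauge group, representation and superpotential.

This last bound, like \eqref{pbound}, limits the protection that holds graph by graph. A non-zero twisted trace does not by itself imply that a divergence survives the sum over graphs, and we have not excluded further cancellations of that kind.

\end{document}
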